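# Fourth-Order Slepian–Wolf Coding Theorems and the Optimality of Random Binning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constant (*fourth-order*) term in Slepian–Wolf coding is investigated. Nomura and Han found the $\sqrt n$ term of the optimal code lengths, and Chen, Effros and Kostina found the $\log n$ term, leaving an unspecified $O(1)$. For nonlattice i.i.d. sources with countable alphabets, we confine this remainder to an explicit interval whose length is Euler's constant $\gamma$, at corner, non-corner and full side points. We then prove a converse that goes beyond counting arguments. At full side points it shows that withholding the side information from the encoder costs a strictly positive number of nats for every such source that is dependent and has full support. For a finite source alphabet, the cost tends to $\gamma$ as the number of distinct posterior distributions grows, and equals $\gamma$ if that number is infinite. In the last case the optimal code size is determined up to a factor $1+o(1)$, and random binning attains it.

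## I. Introduction

We study the optimal code sizes of the Slepian–Wolf system [1] at a fixed error probability. The *second-order* region for i.i.d. sources was found by Nomura and Han [3], using information spectrum methods [2], and by Tan and Kosut [4]. Chen, Effros and Kostina [5] determined the *third-order* term $-\frac12\log n$. Their converse is equivalent to the linear programming converse of Jose and Kulkarni [6].

For a single source, the constant term goes back to Strassen [7] (see also [8]). With side information, Hayashi [9] expanded an upper and a lower bound down to their constant terms, but the two expansions do not match. Gavalakis and Kontoyiannis [10] obtained the third-order term when the encoder also sees the side information, and it agrees with that of [5]. The first three terms therefore do not reveal whether separate encoding costs anything. In channel coding, Moulin [11] likewise located the constant term only within a few nats.

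In this paper we show that there is a cost, and we compute it for a large class of sources. Suppose that $X$ has a finite alphabet and that the posterior $P_{X|Y}(\cdot|b)$ takes infinitely many values. Under a nonlattice condition, the least code size for $X^n$ with decoder side information $Y^n$ satisfies

$$
\log M_n^*(\varepsilon)=nH(X|Y)+z\sqrt{nV_1}-\tfrac12\log(2\pi e\,nV_c)+\frac{T_1-3V_c}{6V_1}(z^2-1)+\gamma+o(1).
$$

Here $z=Q^{-1}(\varepsilon)$, and $V_1,V_c,T_1$ are single-letter moments defined below. The term $\gamma=0.5772\ldots$ disappears if the encoder sees $Y^n$.

The main difficulty is the converse. Under random binning, the number of likely sequences in a bin is approximately Poisson, so some bins are wasted. We must show that no design wastes fewer. To do so, we resample a bounded number of side-information letters between two values with suitably related posteriors. The likelihoods in a bin then receive either monotone increments, handled by Harris's inequality [12], or nearly Gaussian ones, handled by Slepian's inequality [13].

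The removal of negatively correlated pairs in the Gaussian step is in the spirit of Talagrand's positivity principle [14]. The emergence of Poisson statistics from random increments is familiar from competing particle systems [15]. Our Gaussian lemma is also an asymptotic, weighted relative of the weak simplex conjecture proved by Mulgund [16], whose theorem we do not use.

The paper is organized as follows. Section II fixes the setting and reviews earlier results. Section III gives the fourth-order bounds in terms of a *binning loss*, which Section IV evaluates. Section V gives explicit rates and examples, and Section VI states what remains open.

## II. Preliminaries

### A. Correlated Sources

Let $(X^n,Y^n)$ be i.i.d. with law $P$ on countable alphabets $\mathcal X\times\mathcal Y$, with $P(b)>0$ for every $b\in\mathcal Y$. Logarithms are natural, and $\varphi$ and $Q$ are the standard normal density and tail. We call $\pi_b=P_{X|Y}(\cdot|b)$ the *posterior* of $b$. Set

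$$
S_1=-\log P(X^n|Y^n),\quad S_2=-\log P(Y^n|X^n),\quad S_3=-\log P(X^n,Y^n).
$$

Let $H_i,V_i,T_i$ be the mean, variance and third central moment of $S_i$ for $n=1$, and put

$$V_c=E\big[\operatorname{Var}(-\log P(X|Y)\mid Y)\big].$$

Throughout, we assume $V_1,V_2,V_3<\infty$ and the following *nonlattice* condition, which implies $V_c>0$.

**(N)** There is no $h>0$ such that $\log(\pi_b(a)/\pi_b(a'))\in h\mathbb Z$ whenever $\pi_b(a)\pi_b(a')>0$.

### B. Second- and Third-Order Regions

Let $\varepsilon_n^*$ be the infimum of the error probability over codes with separate encoders of sizes $M_1,M_2$ and a joint decoder. We consider

$$\log M_i=nR_i+\sqrt n\,L_i+o(\sqrt n)$$

in the three cases of [3]. Their mirror images follow by exchanging $X$ and $Y$.

- *Case I (corner points):* $R_1=H_1$ and $R_2=H(Y)$. Here we assume that $X,Y$ are dependent and that $Y$ is not uniform. Put $(\ell_1,\ell_3)=(L_1,L_1+L_2)$.
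- *Case II (non-corner points):* $R_1+R_2=H_3$, $R_1>H_1$ and $R_2>H_2$. Put $(\ell_1,\ell_3)=(\infty,L_1+L_2)$.
- *Case III (full side points):* $R_1=H_1$ and $R_2>H(Y)$. Put $(\ell_1,\ell_3)=(L_1,\infty)$.

Let $(G_1,G_3,U)$ be the Gaussian limit of

$$
\left(\frac{S_1-nH_1}{\sqrt n},\ \frac{S_3-nH_3}{\sqrt n},\ \frac{S_1-E[S_1|Y^n]}{\sqrt{nV_c}}\right),
$$

and let $\Phi(\ell_1,\ell_3)=\Pr\{G_1\le \ell_1,\,G_3\le\ell_3\}$.

**Theorem 2.1 (Nomura and Han [3]).** *If the dispersion matrix is positive-definite, the second-order region is $\{(L_1,L_2):\Phi(\ell_1,\ell_3)\ge1-\varepsilon\}$.*

Under third-moment and nondegeneracy conditions, [5] determines $\varepsilon_n^*$ up to $O(n^{-1/2})$. Our subject is the coefficient of $n^{-1/2}$.

### C. Standard Tools

1. *Harris [12].* For decreasing events in independent binary variables, the probability of the intersection is at least the product of the probabilities.
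2. *Slepian [13].* The same holds for events $\{g_i\le s_i\}$ if $(g_i)$ is Gaussian with nonnegative covariances.
3. *Esseen [17].* For any real random variable $S$, $\ \sup_s\Pr\{s\le S\le s+1\}\le C\int_{-1}^1|Ee^{i\theta S}|\,d\theta$.
4. *Edgeworth [18, Ch. XVI.4].* Let $S$ be a sum of $n$ nonlattice i.i.d. variables with mean $H$, variance $V$ and finite third central moment $T$. Uniformly for bounded $h$,
$$
\Pr\Big\{S>nH+z\sqrt{nV}+\tfrac{T}{6V}(z^2-1)+h\Big\}=Q(z)-\frac{h\varphi(z)}{\sqrt{nV}}+o(n^{-1/2}).\tag{2.1}
$$

## III. Fourth-Order Bounds for i.i.d. Correlated Sources

Let $\pi\ne\pi'$ be distributions on $\mathcal X$. Put $\bar\pi=(\pi+\pi')/2$ and $\eta=(\pi-\pi')/(\pi+\pi')$, with $0/0=0$. For $\mathbf u\in\mathcal X^m$ and $Z$ uniform on $\{\pm1\}^m$, define

$$\xi(\mathbf u,Z)=\prod_{t=1}^m(1+\eta(u_t)Z_t).$$

**Definition 3.1.** A *$\lambda$-list* is a random finite family of points $(w_i,\mathbf u_i)\in(0,\infty)\times\mathcal X^m$ whose mean measure is at most $\lambda w^{-2}dw\times\bar\pi^m$. Let

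$$v_m(\lambda)=\inf\Pr\{w_i\,\xi(\mathbf u_i,Z)\le1\text{ for all }i\},$$

where the infimum is over all $\lambda$-lists independent of $Z$.

A list models the likely sequences in a bin. Its points may depend on each other in any way.

The function $v_m$ is nonincreasing in $\lambda$. It is nondecreasing in $m$, because the last factor of $\xi$ can be absorbed into the weights (rule (R2) of Appendix B). Set $v=\lim_m v_m$. The union bound and the example of a Poisson list on $\{w\ge2^{-m}\}$ give

$$(1-\lambda)^+\le v_m(\lambda)\le e^{-\lambda}.$$

**Definition 3.2.** The *binning loss* of the source is $\Gamma=\sup\Gamma(\pi_b,\pi_{b'})$, taken over pairs of distinct posteriors, where

$$\Gamma(\pi,\pi')=\int_0^\infty\big(v(\lambda)-(1-\lambda)^+\big)\frac{d\lambda}{\lambda^2}.$$

If there is only one posterior, $\Gamma=0$.

Since $\int_0^\infty(e^{-\lambda}-(1-\lambda)^+)\lambda^{-2}d\lambda=\gamma$, we always have $0\le\Gamma\le\gamma$.

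Next let $p_i=\partial\Phi/\partial\ell_i$ for $i=1,3$, with $p_i=0$ if $\ell_i=\infty$. Define

$$
c_1=\tfrac12\log(2\pi V_c)+\tfrac12E[U^2\mid G_1=\ell_1,\,G_3\le\ell_3],\qquad c_3=-\log p_3,
$$

$$
A_1=\log M_1+\tfrac12\log n+c_1,\qquad A_3=\log(M_1M_2)+\tfrac12\log n+c_3,
$$

with the convention $A_i=\infty$ if $\ell_i=\infty$. Finally, set

$$F_n=\Pr\{S_1>A_1\ \text{ or }\ S_3>A_3\}.$$

**Theorem 3.1.** *In each of Cases I, II and III,*

$$
\Gamma p_1\le\liminf_{n\to\infty}\sqrt n\,(\varepsilon_n^*-F_n)\le\limsup_{n\to\infty}\sqrt n\,(\varepsilon_n^*-F_n)\le\gamma\,(p_1+p_3).
$$

*The upper bound is attained by random binning.*

*Proof:* See Appendix A.

**Remark 3.1.** By Lemma A.1, multiplying $M_1$ by $e^h$ decreases $F_n$ by $h(p_1+p_3)/\sqrt n+o(n^{-1/2})$. Hence the inner and outer bounds differ by at most $\gamma$ nats in a single message, in all three cases.

## IV. Evaluation of the Binning Loss

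**Theorem 4.1.**

1. *If $0<\pi_b(a)<\pi_{b'}(a)$ for some $a,b,b'$, then $\Gamma>0$. In particular, this holds for every dependent source with full support.*
2. *For each $d$ there is a sequence $\epsilon_d(k)\to0$ such that every source with $|\mathcal X|\le d$ and at least $k$ distinct posteriors has $\Gamma\ge\gamma-\epsilon_d(k)$.*
3. *If $\mathcal X$ is finite and there are infinitely many distinct posteriors, then $\Gamma=\gamma$.*

*Proof:* See Appendix B for part 1 and Appendix C for part 2. Part 3 follows from part 2.

## V. Explicit Fourth-Order Rates and Examples

Fix $0<\varepsilon<1$, $z=Q^{-1}(\varepsilon)$ and $M_2=\lceil e^{nR_2}\rceil$. Let $M_n^*(\varepsilon)$ be the least $M_1$ for which error probability $\varepsilon$ is attainable. Put

$$
\Psi_1=nH_1+z\sqrt{nV_1}-\tfrac12\log(2\pi e\,nV_c)+\frac{T_1-3V_c}{6V_1}(z^2-1),
$$

$$
\Psi_3=nH_3+z\sqrt{nV_3}-\tfrac12\log(2\pi e\,nV_3)+\frac{T_3-3V_3}{6V_3}(z^2-1).
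$$

**Corollary 5.1.** *Assume that the third moment in question is finite, which is automatic for $T_1$ when $\mathcal X$ is finite.*

1. *If $H_2<R_2<H(Y)$, then $\ \Psi_3-o(1)\le\log(M_n^*(\varepsilon)M_2)\le\Psi_3+\gamma+o(1)$.*
2. *If $R_2>H(Y)$, then $\ \Psi_1+\Gamma-o(1)\le\log M_n^*(\varepsilon)\le\Psi_1+\gamma+o(1)$.*
3. *If $R_2>H(Y)$, $\mathcal X$ is finite and there are infinitely many distinct posteriors, then*
$$\log M_n^*(\varepsilon)=\Psi_1+\gamma+o(1).$$

*Proof:* In Case III take $\ell_1=z\sqrt{V_1}$, so that $p_1=\varphi(z)/\sqrt{V_1}$. Since $U$ and $G_1$ have correlation $\sqrt{V_c/V_1}$,

$$E[U^2\mid G_1=\ell_1]=1+(z^2-1)V_c/V_1 .$$

If $\log M_1=\Psi_1+h+o(1)$, then (2.1) gives $F_n=\varepsilon-hp_1/\sqrt n+o(n^{-1/2})$. By Theorem 3.1, for large $n$ we have $\varepsilon^*_n>\varepsilon$ if $h<\Gamma$, and $\varepsilon_n^*<\varepsilon$ if $h>\gamma$. This proves part 2, and part 3 follows from Theorem 4.1. Part 1 is proved in the same way, with $p_3=\varphi(z)/\sqrt{V_3}$. ∎

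**Remark 5.1.** The quantity $\Psi_3$ is Strassen's expansion for joint encoding. Similarly, $\Psi_1+o(1)$ is the optimum when the encoder of $X^n$ sees $Y^n$. Indeed, that code has success probability $Q_n$ of Appendix A, which is bounded above there. The direct part, with $e^{-x}$ replaced by $1\{x\le1\}$, gives the matching lower bound. Thus the excess over $\Psi_1$ is the price of separate encoding.

**Example 5.1.** Let $X$ be uniform on $\{0,1\}$, and let $Y$ given $X$ be Poisson with mean $1+X$. Then $\log(\pi_b(1)/\pi_b(0))=b\log2-1$. Condition (N) holds and all posteriors differ, so the price is exactly $\gamma$ nats, or about $0.833$ bits.

**Example 5.2.** The binary source used as an example in [3] has posterior odds $10/3$ and $5/2$. Their logarithms are rationally independent, so (N) holds. The price lies asymptotically in $[\Gamma,\gamma]$ with $\Gamma>0$. Thus it is positive even though it is invisible in the first three terms.

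**Example 5.3.** Let $X=(X',Y)$ with $X'$ nonlattice and independent of $Y$. The encoder knows $Y^n$, so the price is zero. Hence dependence alone does not suffice in Theorem 4.1(1), and finiteness of $\mathcal X$ cannot be dropped from Theorem 4.1(3).

## VI. Concluding Remarks

We have determined the fourth-order term within $\gamma$ nats at all three kinds of boundary points. We have determined it exactly at full side points when $\mathcal X$ is finite and there are infinitely many posteriors.

The natural complete statement is that the upper bound of Theorem 3.1 is tight for every dependent nonlattice source with full support. We have not proved this, and two gaps remain.

- For a fixed finite $\mathcal Y$, we know that $\Gamma>0$ and $\Gamma\ge\gamma-\epsilon_d(k)$, but not that $\Gamma=\gamma$.
- The coefficient of $p_3$ is only known to lie in $[0,\gamma]$. Our resampling does not apply to it, because changing a letter of $Y^n$ changes the second bin arbitrarily.

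Lattice sources and mixed sources are not treated here.

## Appendix A: Proof of Theorem 3.1

### 1) A local limit theorem

Realize all blocklengths on one infinite sequence. Define

$$
\phi_{\mathbf y}(s)=V_c^{-1/2}\varphi\!\left(\frac{s-E[S_1|Y^n=\mathbf y]}{\sqrt{nV_c}}\right),\qquad N_{\mathbf y}(s)=\#\{\mathbf x:P(\mathbf x|\mathbf y)\ge e^{-s}\}.
$$

**Lemma A.1.**

(a) *There are events $\mathcal E_n$, determined by $Y^n$ and with exponentially small complement, on which $\Pr\{s\le S_1\le s+1\mid Y^n\}\le C/\sqrt n$ for all $s$.*

(b) *Let $g$ be bounded and piecewise continuous with $g(h)=O(e^{-|h|})$. Almost surely,*

$$\sup_s\Big|\sqrt n\,E[g(S_1-s)\mid Y^n]-\phi_{Y^n}(s)\textstyle\int g\Big|\to0 .$$

*This remains true if finitely many $Y_t$ are changed or deleted.*

*Proof:* Let $\chi_b$ be the characteristic function of $-\log\pi_b(X)$ given $Y=b$. By (N), for each $\theta\neq0$ some $|\chi_b(\theta)|$ is less than $1$, and some $b$ has positive conditional variance. By compactness, for each $R$ there is a finite set of letters with $\prod_b|\chi_b(\theta)|\le e^{-c\theta^2}$ on $[-R,R]$.

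If each of these letters occurs at least $nP(b)/2$ times, the conditional characteristic function of $S_1$ is at most $e^{-c'n\theta^2}$ in modulus on $[-R,R]$. Taking $R=1$ and applying Esseen's inequality proves (a).

For (b), the strong law of large numbers verifies Lindeberg's condition for almost every $(Y_t)$, with variance $nV_c(1+o(1))$. Fourier inversion and dominated convergence then prove the claim for integrable $g$ with compactly supported Fourier transform. A general $g$ lies between two such functions with arbitrarily close integrals, as in Stone [19]. Finitely many changes affect none of these steps. ∎

Taking $g(h)=e^h1\{h\le0\}$ gives, uniformly in $s$,

$$\sqrt n\,e^{-s}N_{Y^n}(s)=\phi_{Y^n}(s)+o(1).\tag{A.1}$$

The left side is at most $C$ on $\mathcal E_n$, and always at most $\sqrt n$. Part (a) supplies the domination needed whenever we average over $Y^n$ below.

Put

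$$J=-\log P(Y^n),\quad A=\min(A_1,A_3-J),\quad \mathcal R_n=\{A_1\le A_3-J\},\quad \phi_n=\phi_{Y^n}(A).$$

Since $S_3=S_1+J$, we have $1-F_n=\Pr\{S_1\le A\}$.

The variables $B=G_1-\sqrt{V_c}\,U$ and $D=G_3-G_1$ are jointly independent of $U$. By the central limit theorem, $|A_3-J-A_1|\to\infty$ in probability, and $(\phi_n,1_{\mathcal R_n})$ converges in law to $(\phi,1_{\mathcal R})$, where

$$
\mathcal R=\{\ell_1\le\ell_3-D\},\qquad\phi=V_c^{-1/2}\varphi\!\left(\frac{\min(\ell_1,\ell_3-D)-B}{\sqrt{V_c}}\right).
$$

Conditioning on $(B,D)$ gives

$$
E[\phi;\mathcal R]=p_1,\qquad E[\phi;\mathcal R^c]=p_3,\qquad E[\phi\,(c_1+\log\phi);\mathcal R]=0.\tag{A.2}
$$

### 2) Direct part

Bin both sources independently and uniformly, and fix $K>0$. Call a pair *admissible* if $-\log P(\mathbf x|\mathbf y)\le A_1+K$. The decoder outputs the most probable admissible pair in the received bins.

For an admissible source pair, consider the other admissible pairs that are at least as probable. Let $N_1,N_2,N_3$ count those that share its $\mathbf y$, share its $\mathbf x$, and share neither. Given the true bins, avoiding any one of these pairs is a decreasing event in the independent collision indicators. By Harris's inequality, decoding succeeds with probability at least

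$$
\exp\Big[-(1+o(1))\Big(\frac{N_1}{M_1}+\frac{N_2}{M_2}+\frac{N_3}{M_1M_2}\Big)\Big].\tag{A.3}
$$

We always have $N_i\le e^{S_i}$. By Chebyshev's inequality, dropping the term $N_2/M_2$ therefore costs $O(1/n)$. The same is true of the first term in Case II and the third term in Case III.

If $A_1<\infty$, then (A.1) gives

$$N_1/M_1\le e^{S_1-A_1+c_1}\big(\phi_{Y^n}(S_1)+o(1)\big).$$

If $A_3<\infty$ and $S_3=A_3+h$, summing over $\mathbf y$ gives

$$
\frac{N_3}{M_1M_2}\le e^{h+c_3}\,E\Big[\sqrt n\,e^{-s}N_{Y^n}\big(\min(A_1+K,s)\big)\Big],\qquad s=A_3+h-J,
$$

where the expectation is over a fresh $Y^n$. This expectation is bounded uniformly in $h$. By (A.1) and (A.2), it tends to $p_3=e^{-c_3}$ uniformly for bounded $h$.

Now write $S_1=A+h$. The source pair is admissible if $h\le K$. On $\mathcal E_n$ the remaining exponent in (A.3) is at most $Ce^h$ in absolute value. For $|h|\le K$ it is at most $e^h(\beta_n+o_P(1))$, where

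$$\beta_n=e^{c_1}\phi_n\ \text{ on }\mathcal R_n,\qquad \beta_n=1\ \text{ otherwise}.$$

The term of the nonbinding constraint vanishes here because $|A_3-J-A_1|\to\infty$. With $\beta$ the limit of $\beta_n$, Lemma A.1 yields

$$
\liminf\sqrt n\,(F_n-\varepsilon_n^*)\ge E\Big[\phi\int_{-K}^K\big(e^{-\beta e^h}-1\{h\le0\}\big)dh\Big]-Ce^{-K}.
$$

As $K\to\infty$, the integral tends to $-\gamma-\log\beta$, and it is dominated by $C+|\log\beta|$. By (A.2), the right side tends to $-\gamma(p_1+p_3)$.

### 3) Converse part: counting

Take any sequence of codes, with first encoder $f$ and error probability $\varepsilon_n$. We bound the probability of correct decoding separately on $\mathcal R_n^c$ and on $\mathcal R_n$. This first step is a counting bound of the type used in [5], [6].

At most $M_1M_2$ pairs are decoded correctly, and each has probability at most $(P(\mathbf x,\mathbf y)-e^{-A_3})^++e^{-A_3}$. So, in Cases I and II, the contribution of $\mathcal R_n^c$ is at most

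$$
E[(1-e^{S_3-A_3})^+;\mathcal R_n^c]+M_1M_2e^{-A_3}=\Pr\{S_1\le A,\ \mathcal R_n^c\}+o(n^{-1/2}),
$$

by Lemma A.1 and (A.2). In Case III the event $\mathcal R_n^c$ is empty.

For $\mathcal R_n$, let $I$ be an independent uniform bin index, and define

$$
W=\max_{f(\mathbf x)=I}P(\mathbf x|Y^n),\qquad\Lambda(q)=\frac{\#\{\mathbf x:P(\mathbf x|Y^n)>q\}}{M_1},
$$

with $W=0$ for an empty bin. For each $\mathbf y$, at most one $\mathbf x$ per bin is decoded correctly. The contribution of $\mathcal R_n$ is thus at most $M_1E[W;\mathcal R_n]=Q_n-\Delta_n$, where

$$
Q_n=M_1\int_0^\infty E[\min(1,\Lambda(q));\mathcal R_n]\,dq,
$$

$$
\Delta_n=M_1\int_0^\infty E\big[\min(1,\Lambda(q))-\Pr\{W>q\mid Y^n\};\mathcal R_n\big]\,dq.
$$

The quantity inside the last expectation is nonnegative by the union bound.

For every $s$,

$$M_1\int_0^\infty\min(1,\Lambda(q))\,dq\le M_1e^{-s}+E[(1-e^{S_1-s})^+\mid Y^n].$$

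Choose $s=A_1-c_1-\log(\phi_n+\kappa)$ with $\kappa>0$. On $\mathcal R_n$, by Lemma A.1, the right side equals

$$\Pr\{S_1\le A_1\mid Y^n\}+n^{-1/2}\big(\kappa-\phi_n(c_1+\log(\phi_n+\kappa))+o(1)\big).$$

Averaging with (A.2) and letting $\kappa\to0$ gives $Q_n\le\Pr\{S_1\le A,\mathcal R_n\}+o(n^{-1/2})$. Altogether,

$$\sqrt n\,(\varepsilon_n-F_n)\ge\sqrt n\,\Delta_n-o(1).\tag{A.4}$$

This completes the proof if $p_1=0$ or if there is only one posterior.

### 4) Converse part: resampling

Fix $m$ and letters $b,b'$ with distinct posteriors $\pi,\pi'$. Mark each index $t$ with $Y_t\in\{b,b'\}$ independently, with probability $\min(P(b),P(b'))/P(Y_t)$. Let $\mathcal M$ be the first $m$ marked indices, and let $\mathcal G$ be generated by $\mathcal M$ and $(Y_t)_{t\notin\mathcal M}$.

Given $\mathcal G$, the letters in $\mathcal M$ are independent and uniform on $\{b,b'\}$. Encode them as $Z\in\{\pm1\}^m$, with $+1$ standing for $b$. When $\mathcal M\subset\{1,\dots,n\}$,

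$$P(\mathbf x|Y^n)=P(\mathbf x_{\mathcal M^c}|Y_{\mathcal M^c})\,\bar\pi^m(\mathbf x_{\mathcal M})\,\xi(\mathbf x_{\mathcal M},Z).\tag{A.5}$$

Let $\hat\phi_n$ be the value of $\phi_{Y^n}(A_1)$ at $Z=(1,\dots,1)$. Let $\hat{\mathcal R}_n$ be the event that $\mathcal M\subset\{1,\dots,n\}$ and that $\mathcal R_n$ holds for all $Z$. Both are $\mathcal G$-measurable. Changing $Z$ moves $J$ and $E[S_1|Y^n]$ by $O(1)$, so $E[\hat\phi_n;\hat{\mathcal R}_n]\to p_1$.

The substitution $q=\hat\phi_n/(\lambda M_1\sqrt n)$ gives

$$
\sqrt n\,\Delta_n\ge\int_0^\infty E[\hat\phi_n\,e_n(\lambda);\hat{\mathcal R}_n]\frac{d\lambda}{\lambda^2},\tag{A.6}
$$

where

$$e_n(\lambda)=E[\min(1,\Lambda(q))\mid\mathcal G]-\Pr\{W>q\mid\mathcal G\}\ge0.$$

Fix $\lambda$. The variable $\hat\phi_n$ is bounded away from zero in probability. Hence (A.1) shows that $\Lambda(q)\to\lambda$ in probability, for each value of $Z$.

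To each $\mathbf x$ in bin $I$ attach the point

$$\mathbf u=\mathbf x_{\mathcal M},\qquad w=P(\mathbf x_{\mathcal M^c}|Y_{\mathcal M^c})\,\bar\pi^m(\mathbf u)/q.$$

Given $\mathcal G$, these points depend only on $I$, so they are independent of $Z$. By (A.5), $W>q$ exactly when some point has $w\xi>1$.

Keep only the points with $2^{-m}<w\le K$ and with $\mathbf u$ in a fixed finite set. Apply (A.1) to $Y_{\mathcal M^c}$. Before this truncation, the conditional mean number of points with a given $\mathbf u$ and weight at least $w$ is

$$(\lambda+o_P(1))\,\bar\pi^m(\mathbf u)/w,\tag{A.7}$$

uniformly over the kept range.

Given $\kappa>0$, choose $K$ and the finite set large. Since $\xi\le2^m$, (A.7) shows that the mean number of kept points with $w\xi>1$ is at least $\lambda-\kappa-o_P(1)$. The mean number of all such points is $E[\Lambda(q)|\mathcal G]\to\lambda$. So the discarded points cause $W>q$ with conditional probability at most $\kappa+o_P(1)$.

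Let $\rho_{\mathbf u}$ be the conditional mean measure of the kept weights with word $\mathbf u$, and fix $\lambda'>\lambda$. With probability tending to one, $\rho_{\mathbf u}[w,\infty)\le\lambda'\bar\pi^m(\mathbf u)/w$ for all $w$ and $\mathbf u$. Move each kept weight $w$ to

$$\frac{\lambda'\bar\pi^m(\mathbf u)}{\rho_{\mathbf u}(w,\infty)+\omega\,\rho_{\mathbf u}\{w\}}\ \ge\ w,$$

where $\omega$ is independent and uniform on $[0,1]$. The denominator maps $\rho_{\mathbf u}$ to Lebesgue measure on an interval starting at $0$, so the new points form a $\lambda'$-list. Therefore

$$e_n(\lambda)\ge v_m(\lambda')-(1-\lambda)^+-\kappa-o_P(1).$$

Let $\kappa\to0$ and $\lambda'\downarrow\lambda$, noting that the monotone function $v_m$ is continuous almost everywhere. Fatou's lemma in (A.6), followed by monotone convergence in $m$, gives

$$\liminf\sqrt n\,\Delta_n\ge p_1\Gamma(\pi,\pi').$$

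Together with (A.4), this proves the theorem. ∎

## Appendix B: Proof of Theorem 4.1(1)

### 1) Three rules for lists

Consider a $\lambda$-list and a nonnegative multiplier $\zeta(\mathbf u,\omega)$, with $\omega$ independent of the list. An *exceedance* is a point with $w_i\zeta(\mathbf u_i,\omega)>1$, and the list is *void* if it has none. Expectations of multipliers are taken with $\mathbf u\sim\bar\pi^m$.

**(R1)** The mean number of exceedances for which $(\mathbf u_i,\omega)$ lies in a set $\mathcal S$ is at most $\lambda E[\zeta;\mathcal S]$. The mean number with $w_i<1/K$ is at most $\lambda E(\zeta-K)^+\le\lambda E\zeta^2/K$. Replacing $\zeta$ by $\zeta'$ changes the void probability by at most $\lambda E|\zeta-\zeta'|$.

All three statements follow by integrating $w^{-2}dw$.

**(R2)** If $E[\zeta|\mathbf u]=1$, the points $(w_i\zeta,\mathbf u_i)$ of nonzero weight again form a $\lambda$-list.

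This holds because scaling $w$ by $\zeta$ multiplies the measure $w^{-2}dw$ by $\zeta$.

**(R3)** If $E[\zeta|\mathbf u]=1$ and $q_i=\Pr\{w_i\zeta>1\mid\text{list}\}$, then

$$E\prod_i(1-q_i)\ge e^{-\lambda}-\lambda E\big[(E[\sqrt\zeta\mid\mathbf u])^2\big].$$

To see this, use $\prod(1-q_i)\ge e^{-\sum q_i}-\sum q_i^2$, Jensen's inequality and $E\sum q_i\le\lambda$. For a conditionally independent copy $\tilde\zeta$ given $\mathbf u$,

$$E\sum q_i^2\le\lambda E\min(\zeta,\tilde\zeta)\le\lambda E\sqrt{\zeta\tilde\zeta}.$$

### 2) A packing argument

The argument below is of the Elias–Plotkin type. By hypothesis, some letter $a$ has $0<|\eta(a)|<1$. Call a coordinate $t$ with $u_t=a$ *favorable* if $\eta(a)Z_t>0$, and *unfavorable* otherwise. Let $n_+$ and $n_-$ be the numbers of each kind. Choose, in this order,

$$
c=\frac{\bar\pi(a)(1-|\eta(a)|)}4,\qquad1<\beta<\frac{1+|\eta(a)|}{1-|\eta(a)|},\qquad r=\lceil2/c\rceil,
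$$

and an integer $j$ with $\beta^j\ge4r$. Call $(\mathbf u,Z)$ *typical* if

$$n_-\ge cm\quad\text{and}\quad n_+-j\ge\beta(n_-+j).$$

Under the law tilted by $\xi$, we have $n_\pm/m\to\bar\pi(a)(1\pm|\eta(a)|)/2$ in probability. So we may fix $m>\binom r2j$ with $E[\xi;\text{atypical}]\le1/4$.

Consider a realization of a $1$-list whose exceedance sets $\mathcal A_i=\{Z:w_i\xi(\mathbf u_i,Z)>1\}$ are pairwise disjoint. Let $\mathcal A_i'$ be the typical part of $\mathcal A_i$. Let $\mathcal B_i$ be the set obtained from $\mathcal A'_i$ by flipping $j$ favorable coordinates in all possible ways. Double counting for each value of $n_+$ gives $|\mathcal B_i|\ge\beta^j|\mathcal A_i'|$, because $\binom{n_+}j/\binom{n_-+j}j\ge\beta^j$.

At a point of $\mathcal B_i$, the word $\mathbf u_i$ has at least $cm$ unfavorable coordinates, and flipping any $j$ of them leads into $\mathcal A_i$. At a point of $\mathcal B_i\cap\mathcal B_{i'}$, disjointness therefore forces the two unfavorable sets to share fewer than $j$ coordinates.

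If a point lay in $r$ of the sets $\mathcal B_i$, the union of the corresponding unfavorable sets would have size at least $rcm-\binom r2j>m$. This is impossible. Hence

$$2^{-m}\sum_i|\mathcal A_i'|\le r\beta^{-j}\le1/4.$$

Now let $N$ be the number of exceedances of an arbitrary $1$-list, and put $\alpha=\Pr\{N=0\}$. Since $EN\le1$,

$$\Pr\{N\ge2\}\le E(N-1)^+\le\alpha.$$

If the sets $\mathcal A_i$ are not disjoint, then $N\ge2$ with conditional probability at least $2^{-m}$. So they fail to be disjoint with probability at most $2^m\alpha$. Bounding the atypical exceedances by (R1), we obtain

$$1-\alpha\le2^m\alpha+\tfrac14+\tfrac14.$$

Thus $v(1)\ge\alpha_0:=2^{-m-2}$. By monotonicity,

$$\Gamma\ge\int_{1-\alpha_0}^1(\alpha_0-1+\lambda)\,d\lambda>0.\qquad∎$$

## Appendix C: Proof of Theorem 4.1(2)

### 1) A Gaussian lemma

**Lemma C.1.** *Let $(w_i,\theta_i)$ be a random finite family in $(0,\infty)\times\mathbb R^m$ with mean measure at most $\lambda w^{-2}dw\times\mu$, where $\mu$ has mass at most one and is supported on $\{\tau/2\le|\theta|^2\le2\tau\}$. Let $\mathbf g$ be an independent standard Gaussian vector. As $\tau\to\infty$ with $\lambda$ fixed, uniformly in $m$, $\mu$ and the family,*

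$$\Pr\big\{w_i\,e^{\langle\theta_i,\mathbf g\rangle-|\theta_i|^2/2}\le1\text{ for all }i\big\}\ge e^{-\lambda}-o(1).$$

*Proof:* Rules (R1)–(R3) apply with $\theta$ in place of $\mathbf u$. Fix $\tau_1$ and $K$, and let $r=\tau_1/\tau\le1/2$. Write $\mathbf g=\sqrt{1-r}\,\mathbf g_0+\sqrt r\,\mathbf g_1$ with $\mathbf g_0,\mathbf g_1$ independent and standard. This factors the multiplier as $\zeta_0\zeta_1$, where each factor has mean one.

First delete the points with $w>\tau$ or $w<e^{-3\tau}$. By (R1), this changes the void probability by at most $\lambda/\tau+\lambda e^{-\tau}$. The remaining weights satisfy $E\sum w_i\le\lambda(3\tau+\log\tau)$, so $\sum w_i\le\tau^2$ with probability $1-o(1)$.

Next absorb $\zeta_0$ into the weights, using (R2), and delete the points whose new weight is below $1/K$. This costs at most $\lambda e^{2\tau_1}/K$.

Suppose that $\langle\theta_i,\theta_j\rangle<-\sqrt\tau$. By Markov's inequality, both points survive with conditional probability at most

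$$
K^2w_iw_j\,E[\zeta_0(\theta_i)\zeta_0(\theta_j)]=K^2w_iw_j\,e^{(1-r)\langle\theta_i,\theta_j\rangle}\le K^2w_iw_j\,e^{-\sqrt\tau/2}.
$$

When $\sum w_i\le\tau^2$, the sum over all such pairs is at most $K^2\tau^4e^{-\sqrt\tau/2}\to0$. So, with probability $1-o(1)$, all covariances among the surviving variables $\log\zeta_1(\theta_i)$ are at least $-s^2$, where $s^2=\tau_1/\sqrt\tau$.

Multiply every $\zeta_1$ by one common factor $e^{sg'-s^2/2}$, with $g'$ an independent standard normal variable. Since $s\to0$, this costs $o(1)$ by (R1). The covariances are now nonnegative, so Slepian's inequality bounds the conditional void probability below by $\prod(1-q_i)$.

The new multiplier $\zeta$ satisfies $(E[\sqrt\zeta\mid\theta])^2\le e^{-\tau_1/8}$. By (R3), the void probability is at least

$$e^{-\lambda}-\lambda e^{-\tau_1/8}-\lambda e^{2\tau_1}/K-o(1).$$

Let $K\to\infty$ and then $\tau_1\to\infty$. ∎

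### 2) Regular pairs

Fix $0<\delta<1/2$. Call a letter *small* if $|\eta|\le\delta$, and *large* if $|\eta|\ge1/2$. Let $\varrho_+$ and $\varrho_-$ be the $\bar\pi$-masses of the large letters with $\eta>0$ and with $\eta<0$. A pair $\pi\neq\pi'$ is *$\delta$-regular* if every letter is small or large, and $\varrho_-\le\delta\varrho_+$.

**Lemma C.2.** *Along any sequence of $\delta$-regular pairs with $\delta\to0$, we have $v(\lambda)\to e^{-\lambda}$ for each $\lambda$. Consequently $\Gamma(\pi,\pi')\to\gamma$.*

*Proof:* The second claim follows from the first by Fatou's lemma and $\Gamma(\pi,\pi')\le\gamma$. For the first, put

$$\sigma^2=\sum_{a\text{ small}}\bar\pi(a)\eta(a)^2\le\delta^2.$$

Passing to subsequences, we may assume that either $\sigma^2=o(\varrho_+)$ or $\varrho_+\le C\sigma^2$. Fix $\tau>0$.

*Monotone case: $\sigma^2=o(\varrho_+)$.* Let $\eta^\pm$ be the positive and negative parts of $\eta$, and put $s_\pm^2=\sum\bar\pi\,(\eta^\pm)^2$. Then

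$$s_-^2\le\sigma^2+\varrho_-=o(\varrho_+),\qquad s_+^2\ge\varrho_+/4.$$

Take $m=\lceil\tau/s_+^2\rceil$ and $\zeta=\prod_t(1+\eta^+(u_t)Z_t)$. Given $\mathbf u$, the remaining factor of $\xi$ is independent of $\zeta$ and has mean one. Hence

$$E|\xi-\zeta|\le\big((1+s_-^2)^m-1\big)^{1/2}\to0,$$

and by (R1) we may replace $\xi$ by $\zeta$.

Every event $\{w_i\zeta\le1\}$ is decreasing in $Z$, so Harris's inequality applies. Moreover,

$$
E\big[(E[\sqrt\zeta\mid\mathbf u])^2\big]=\Big(\sum_a\bar\pi(a)\frac{1+\sqrt{1-\eta^+(a)^2}}2\Big)^m\le e^{-\tau/4}.
$$

By (R3), $\liminf v(\lambda)\ge e^{-\lambda}-\lambda e^{-\tau/4}$. Now let $\tau\to\infty$.

*Gaussian case: $\varrho_+\le C\sigma^2$.* Here $\sigma^2>0$, because $\pi\ne\pi'$. Take $m=\lceil\tau/\sigma^2\rceil$. Write $\xi=\xi_L\xi_S$ for the factors coming from large and small letters, and let

$$\theta(\mathbf u)=\big(\eta(u_t)1\{u_t\text{ small}\}\big)_{t\le m}.$$

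Under $\bar\pi^m$, the variable $|\theta|^2$ has mean tending to $\tau$ and variance at most $m\delta^2\sigma^2\to0$. Both $E\xi^2$ and the mean number of large letters are bounded by a constant $C_\tau$.

Delete the points with $w<1/K$, those with more than $K$ large letters, and those with $|\theta|^2\notin[\tau/2,2\tau]$. By (R1), this costs at most $2\lambda C_\tau/K+o(1)$. The mean number of remaining points is at most $\lambda K$, so there are at most $K^2$ of them except with probability $\lambda/K$.

Fix such a realization. At most $K^3$ coordinates carry a large letter in some $\mathbf u_i$. Condition on $Z_t$ at those coordinates, which determines every $\xi_L(\mathbf u_i,Z)$. With $\theta_i=\theta(\mathbf u_i)$, and with $\sum'$ running over the other coordinates,

$$\log\xi_S(\mathbf u_i,Z)=\sum\nolimits'_t\theta_{i,t}Z_t-|\theta_i|^2/2+O\big((K^3+\tau)\delta\big).$$

The summands are independent over $t$ and bounded by $\delta$. By the central limit theorem in dimension at most $K^2$, the joint distribution function of these logarithms differs by $o(1)$ from that of $(\langle\theta_i,\mathbf g\rangle-|\theta_i|^2/2)_i$.

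This estimate is uniform in the argument and in the realization. Indeed, any sequence of realizations has a subsequence of constant size whose Gram matrices converge. The limiting distribution function is continuous, because its marginal variances are at least $\tau/2$.

We may therefore replace $\xi_S$ by the Gaussian multiplier, with $\mathbf g$ independent of $Z$. Absorb $\xi_L$ into the weights by (R2), and apply Lemma C.1. Letting $K\to\infty$ and then $\tau\to\infty$ gives $\liminf v(\lambda)\ge e^{-\lambda}$. ∎

### 3) Finding a regular pair

By Lemma C.2, it remains to show that, given $d$ and $\delta$, any sufficiently large set of distributions on at most $d$ letters contains a $\delta$-regular pair. Choose an integer $r$ with

$$r>1+\frac{\log3}{2\delta}\qquad\text{and}\qquad3^{-(r-2)}\le\delta.$$

Number the distributions. For $i<j$, form $\eta=(\pi_j-\pi_i)/(\pi_j+\pi_i)$. Color the pair $(i,j)$ by recording whether each letter is small, large positive, large negative, or intermediate. By Ramsey's theorem, a large enough set contains $r$ distributions all of whose pairs have the same color.

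No letter can be intermediate. Otherwise its $r$ log-probabilities would have all pairwise distances in $(2\delta,\log3)$, contrary to the choice of $r$.

If the large letters do not occur with both signs, every one of these pairs is $\delta$-regular after a possible interchange. Otherwise consider the $r-1$ consecutive pairs. From one to the next, $\varrho_+$ is multiplied by at least $3$ and $\varrho_-$ by at most $1/3$. So $\varrho_+/\varrho_-$ is either at most $3^{-(r-2)}$ for the first pair or at least $3^{r-2}$ for the last. That pair is $\delta$-regular after a possible interchange, and interchanging $\pi$ and $\pi'$ does not change $\Gamma(\pi,\pi')$. ∎

## References

[1] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, 1973.

[2] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2003.

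[3] R. Nomura and T. S. Han, "Second-order Slepian-Wolf coding theorems for non-mixed and mixed sources," arXiv:1207.2505.

[4] V. Y. F. Tan and O. Kosut, "On the dispersions of three network information theory problems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[5] S. Chen, M. Effros, and V. Kostina, "Lossless source coding in the point-to-point, multiple access, and random access scenarios," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[6] S. T. Jose and A. A. Kulkarni, "Improved finite blocklength converses for Slepian–Wolf coding via linear programming," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[7] V. Strassen, "Asymptotische Abschätzungen in Shannons Informationstheorie," in *Trans. 3rd Prague Conf. Inf. Theory*, 1962.

[8] I. Kontoyiannis and S. Verdú, "Optimal lossless data compression: Non-asymptotics and asymptotics," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[9] M. Hayashi, "Semi-finite length analysis for information theoretic tasks," arXiv:1811.00262.

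[10] L. Gavalakis and I. Kontoyiannis, "Fundamental limits of lossless data compression with side information," arXiv:1912.05734.

[11] P. Moulin, "The log-volume of optimal codes for memoryless channels, asymptotically within a few nats," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[12] T. E. Harris, "A lower bound for the critical probability in a certain percolation process," *Proc. Cambridge Philos. Soc.*, vol. 56, 1960.

[13] D. Slepian, "The one-sided barrier problem for Gaussian noise," *Bell Syst. Tech. J.*, vol. 41, 1962.

[14] M. Talagrand, *Mean Field Models for Spin Glasses*, vol. II. Springer, 2011.

[15] A. Ruzmaikina and M. Aizenman, "Characterization of invariant measures at the leading edge for competing particle systems," *Ann. Probab.*, vol. 33, 2005.

[16] A. Mulgund, "Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture," arXiv:2607.14087.

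[17] C.-G. Esseen, "On the concentration function of a sum of independent random variables," *Z. Wahrsch. Verw. Gebiete*, vol. 9, 1968.

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed. Wiley, 1971.

[19] C. Stone, "A local limit theorem for nonlattice multi-dimensional distribution functions," *Ann. Math. Statist.*, vol. 36, 1965.
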